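\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\bxi}{\pmb{\xi}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\col}{\mathrm{col}}

\begin{document}

\title{Limit cycles of the open quantum Hopfield network store extensively many patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The open quantum Hopfield network has a phase in which the overlap with a stored pattern oscillates. We ask whether these limit cycles are memories. In mean-field theory they are only marginally stable once a second pattern is stored, and a network of $N$ spins with two patterns turns one into the other in a time of order $\sqrt N$. We show that the crosstalk of many patterns removes this defect. In an open part of the limit-cycle phase, and for any number of patterns $p_0\le p\le\alpha_0N$, we prove that the full Lindblad dynamics retrieves each pattern from a corrupted cue and keeps it for a time of at least $\exp(kN^{1/4})$. The limit-cycle phase thus has a positive storage capacity. The other overlaps lock to the cycle with an amplitude of order $(p/N)^{1/6}$, whose prefactor we determine.
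\end{abstract}

\maketitle

\section{Introduction}

An associative memory is a neural network (NN) that restores a stored pattern from an imperfect copy. The standard example is the Hopfield model \cite{Hopfield}, in which $p$ patterns are written into the couplings of $N$ spins. Its usefulness rests on its positive storage capacity: retrieval survives when $p$ is proportional to $N$ \cite{AGS,Newman}.

Rotondo, Marcuzzi, Garrahan, Lesanovsky and M\"uller \cite{Rotondo} turned this model into an open quantum system by adding a coherent drive to its thermal dynamics. Their main finding was a phase of limit cycles (LCs), which they proposed as a quantum form of retrieval. They proved that the mean-field equations have a stable LC for $p=1$. For a few more patterns, their numerics suggested that a dominant initial overlap ends up oscillating alone while the others decay.

Since then, the mean-field equations have been proved exact for fixed $p$ and fixed times \cite{FMLC}, the fluctuations around them have been described \cite{Fiorelli}, and the model has been extended to Potts and modern Hopfield networks \cite{Potts,Kimura}. Storage of many patterns has been studied numerically in small systems \cite{Torres}, and by a replica calculation for \emph{stationary} patterns with optimised, diluted couplings \cite{Bodeker}. Cycles in classical NNs with nonreciprocal couplings have been treated at extensive load by dynamical mean-field theory \cite{Aguilera}. To our knowledge, it has remained open whether the LC phase of Ref.~\cite{Rotondo} works as a memory, even for $p=2$.

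Here we show that the answer depends on the number of patterns in an unexpected way. The single-pattern LC has one neutral direction for every other pattern. The random overlaps between patterns push the system along these directions, and for $p=2$ this destroys the memory in a time of order $\sqrt N$. For large $p$ the same push takes the system to a place where a cubic restoring force confines it in all $p-1$ directions. The memory then lasts for a stretched-exponential time, up to loads $p\propto N$. We prove both statements for the master equation itself, without factorising correlations.

\section{Methods}

\subsection{Open quantum Hopfield NNs and their overlaps}

The patterns $\xi_i^\mu=\pm1$ are independent fair signs. We write $\bxi_i=(\xi_i^1,\dots,\xi_i^p)$ for the rows of the $N\times p$ matrix $\Xi$. The couplings are $J_{ij}=\bxi_i\cdot\bxi_j/N$ for $i\ne j$, with $J_{ii}=0$, and the local fields are $h_i=\sum_jJ_{ij}\sigma_j^z$. The model of Ref.~\cite{Rotondo} is
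\begin{equation}
\dot\rho=-i[H,\rho]+\sum_{i,\pm}\Big(L_{i\pm}\rho L_{i\pm}^\dagger-\tfrac12\{L_{i\pm}^\dagger L_{i\pm},\rho\}\Big),\qquad
H=\Omega\sum_i\sigma_i^x,\qquad L_{i\pm}=\Gamma_\pm(h_i)\sigma_i^\pm .
\label{lindblad}
\end{equation}
Here $\Gamma_\pm=\sqrt{(1\pm g)/2}$ and $g(x)=\tanh\beta x$, so that each spin tends to align with its field. The overlaps are the pairs of operators $\hat X_\mu=N^{-1}\sum_i\xi_i^\mu(\sigma_i^z,\sigma_i^y)$. For given patterns, their mean-field equations $\dot X=\cF(X)$, with $X_\mu=(z_\mu,y_\mu)$, are
\begin{equation}
\dot{\mathbf z}=2\Omega\mathbf y-\mathbf z+\frac1N\sum_i\bxi_i\,g(\bxi_i\cdot\mathbf z),\qquad
\dot{\mathbf y}=-2\Omega\mathbf z-\tfrac12\mathbf y .
\label{mf}
\end{equation}
We use Euclidean norms, write $X_\perp=(X_2,\dots,X_p)$, and set
\begin{equation}
\alpha=p/N,\qquad \eps=\alpha^{1/6},\qquad
\cB=\min\{p^{2/3}N^{1/3},\,p^{-1/3}N^{7/12}\}\ \ge N^{1/4}.
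\end{equation}
The letters $C$ and $k$ denote large and small positive constants that do not depend on $N$, $p$ or $t$.

On a LC the $z$ overlap passes through zero, so a readout must access both components of $\hat X_\mu$. They do not commute, and we measure them jointly in the manner of Arthurs and Kelly \cite{AK}. At the time of readout, attach to each spin an ancilla qubit with Pauli matrices $\varsigma^{x,z}$, in the pure state $\chi$ with $\langle\varsigma^z\rangle=\cos\vartheta$ and $\langle\varsigma^x\rangle=\sin\vartheta$. Define
\begin{equation}
\tau^z=\frac{\varsigma^z}{\cos\vartheta},\qquad \tau^y=\frac{\varsigma^x}{\sin\vartheta},\qquad
s_i^a=\sigma_i^a\tau_i^a\ \ (a=z,y),\qquad S_\mu=\frac1N\sum_i\xi_i^\mu(s_i^z,s_i^y).
\end{equation}
All the $s_i^a$ commute. We denote by $P_t$ the law of the outcome $S\in\mathbb R^{2p}$ in the state $\rho(t)\otimes\chi^{\otimes N}$. Since $\langle\tau^a\rangle=1$, the readout is unbiased and adds little noise:
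\begin{equation}
\langle S_\mu\rangle=\langle\hat X_\mu\rangle,\qquad
\langle|S_\mu|^2\rangle=\langle|\hat X_\mu|^2\rangle+(\tan^2\vartheta+\cot^2\vartheta)/N .
\label{readout}
\end{equation}

\subsection{From the mean-field equations to the quantum dynamics}

The forces that decide the fate of a LC are of size $\eps^3=\sqrt{p/N}$. This is also the size of the fluctuations of the overlaps, so it is not enough to know that Eq.~\eqref{mf} is exact as $\alpha\to0$. The next lemma gives the accuracy that we need. We call the patterns \emph{regular} if
\begin{equation}
\|\Xi\|\le C_\star\sqrt N,\qquad \max_i\sum_jJ_{ij}^4\le4\alpha^2/N .
\label{regular}
\end{equation}
For a suitable absolute constant $C_\star$ and $p\le N$, this holds with probability at least $1-C/N$ (Appendix~\ref{app:patterns}).

\begin{lemma}\label{barrier}
Given $\beta,\Omega,b,B>0$, there are $\vartheta,k,C>0$ such that the following holds for regular patterns and sufficiently small $\eps$. On some time interval starting at $0$, let $\Lambda_t(X)$ be a real function, smooth in $X$ and continuous and piecewise $C^1$ in $t$. Suppose that $|\partial_t\Lambda|\le B$, that $\|\nabla^n\Lambda\|\le B\eps^{1-n}$ for $n=1,\dots,4$, and that
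\begin{equation}
\partial_t\Lambda+\cF\cdot\nabla\Lambda\le-b\eps^3\qquad\text{wherever }|\Lambda_t|\le b\eps .
\label{drift}
\end{equation}
Then, for every initial state of the spins,
\begin{equation}
P_t(\Lambda_t\ge0)\le2P_0(\Lambda_0>-b\eps)+C(1+t)e^{-k\cB}.
\end{equation}
\end{lemma}

In words, a wall that the mean-field flow crosses inwards at any speed of order $\eps^3$ also confines the quantum system. The proof is in Appendix~\ref{app:quantum}. We apply the lemma to initial product states, for which (Appendix~\ref{app:patterns})
\begin{equation}
P_0\big(|S-\langle\hat X\rangle|>\eps^2\big)\le Ce^{-k\cB}.
\label{initial}
\end{equation}

\section{Results}

\subsection{Mean-field solution}

For $p=1$, Eq.~\eqref{mf} is the planar system $\dot Y=f(Y)$ with
\begin{equation}
f(z,y)=\big(2\Omega y-z+g(z),\,-2\Omega z-y/2\big).
\end{equation}
We work in the region $\cP=\{3/2<\beta<1+8\Omega^2\}$. There, Li\'enard's theorem gives a unique LC $\gamma(t)$, which attracts every point except the origin \cite{Rotondo,Perko}. We call its first component $a(t)$ and its angular frequency $\omega$. By uniqueness and symmetry, $\gamma(t+\pi/\omega)=-\gamma(t)$.

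In Appendix~\ref{app:cycle} we show that the cycle is hyperbolic throughout $\cP$. It therefore has smooth phase and amplitude coordinates on its whole basin \cite{KR}. These form a diffeomorphism $(\Theta,R)$ from $\mathbb R^2\setminus\{0\}$ onto a cylinder, depending smoothly on the parameters, with
\begin{equation}
f\cdot\nabla\Theta=1,\qquad f\cdot\nabla R=-\lambda R,\qquad \Theta(\gamma(t))=t,\qquad\lambda>0 .
\label{coords}
\end{equation}

Now take any fixed $p\ge2$ and let $N\to\infty$, so that the sum in Eq.~\eqref{mf} becomes an average over $\bxi$. The single-pattern LC is $X=(\gamma,0,\dots,0)$.

\begin{proposition}\label{marginal}
For every $p\ge2$ and all $(\beta,\Omega)\in\cP$, the single-pattern LC has $p$ Floquet multipliers equal to one and is not asymptotically orbitally stable.
\end{proposition}
\begin{proof}
Since $\mathbb E\,\xi^\mu\xi^\nu=\delta_{\mu\nu}$, the linearised equations are $p$ copies of the planar equation $\dot U=Df(\gamma)U$, and each has the periodic solution $\dot\gamma$. If only $X_1$ and $X_\nu$ are nonzero, the other overlaps stay zero and $X_1\pm X_\nu$ each obey the planar system. Hence
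\begin{equation}
X_1=\tfrac12[\gamma(t+\theta)+\gamma(t-\theta)],\qquad X_\nu=\tfrac12[\gamma(t+\theta)-\gamma(t-\theta)]
\end{equation}
is a periodic solution for every $\theta$. It tends to the single-pattern LC as $\theta\to0$.
\end{proof}

Small secondary overlaps therefore need not decay, contrary to what the numerics of Ref.~\cite{Rotondo} suggested. At $\theta=\pi/2\omega$ this family of orbits even reaches the LC of pattern $\nu$.

As in the phase reduction of coupled oscillators \cite{Kuramoto}, the motion along the neutral directions is governed by the phase response $Z(t)=\partial_z\Theta(\gamma(t))$. With a bar for the average over one period, we define
\begin{equation}
\kappa=\overline{Z\,g(a)},\qquad c=\overline{Z\,g''(a)\,\dot a\,\ddot a}.
\label{kc}
\end{equation}
We call $(\beta,\Omega)\in\cP$ \emph{admissible} if $\kappa\neq0$ and $c>0$.

\begin{proposition}\label{admissible}
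(i) We have $\kappa=\beta\,\partial_\beta\ln\omega$. For each $\Omega>1/4$, the zeros of $\kappa$ in $3/2<\beta<1+8\Omega^2$ are isolated.
(ii) For each $\Omega>1/4$ we have $c>0$ when $\beta$ is close enough to $3/2$. For each $\beta>3/2$ we have $c>0$ when $\Omega$ is large enough.
\end{proposition}

The proof is in Appendix~\ref{app:cycle}. The admissible set is thus open. Apart from isolated values of $\beta$ at each $\Omega$, it contains a strip along the entire boundary with the paramagnetic phase, and the strongly driven regime at every temperature below $2/3$.

\subsection{Retrieval of many patterns}

We state the main result for pattern $1$. Let $q=(q_2,\dots,q_p)$ collect its overlaps $q_\nu=N^{-1}\sum_i\xi_i^1\xi_i^\nu$ with the other patterns. Using the real cube root, set
\begin{equation}
\theta_*=\Big(\frac\kappa c\Big)^{1/3}\frac{q}{|q|^{2/3}} .
\label{thetastar}
\end{equation}
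For large $p$ we have $|q|\simeq\sqrt\alpha$, and so $|\theta_*|\simeq|\kappa/c|^{1/3}\alpha^{1/6}$.

\begin{theorem}\label{main}
Fix admissible $(\beta,\Omega)$, a cue $X^0\in\mathbb R^2\setminus\{0\}$ and $\delta>0$. There are constants $p_0,\alpha_0,\vartheta,k,C>0$ with the following property. For $p_0\le p\le\alpha_0N$, with probability at least $1-Ce^{-kp}-C/N$ over the patterns, the statement below holds for pattern $1$ and, after relabelling, for all $p$ patterns at once.

Let $\rho(0)$ be any product state with $|\langle\hat X\rangle-(X^0,0,\dots,0)|\le k\eps$. For each $t\ge0$, with $P_t$-probability at least $1-C(1+t)e^{-k\cB}$, there is a phase $\varphi$ such that
\begin{equation}
|S_1-\gamma(\varphi)|\le C(\eps+e^{-\lambda t}),\qquad |S_\perp|\le C\eps ,
\label{retrieval}
\end{equation}
and, if $t\ge C\eps^{-2}$,
\begin{equation}
|S_\perp-\theta_*\dot\gamma(\varphi)|\le\delta\eps .
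\label{locking}
\end{equation}
\end{theorem}

The pattern is therefore kept up to the time $e^{k\cB/2}\ge e^{kN^{1/4}/2}$. A copy of $\xi^1$ in which each spin is flipped independently with a fixed probability $\pi_0<1/2$ is an allowed initial state. It has $X^0=(1-2\pi_0,0)$ and $|\langle\hat X_\perp\rangle|=O(\eps^3)$.

\begin{proof}
We construct a wall for Lemma~\ref{barrier}. We may assume $\delta\le1/20$. Two further small constants $\delta'$ and $M$ will be chosen in terms of $\delta$. After that, $p_0$ is taken large and $\alpha_0$ small.

\emph{Step 1: expansion of the flow.} Put $e=(1,0)$ and $u=(z_2,\dots,z_p)$. Appendix~\ref{app:patterns} shows that, with the stated probability, the patterns are regular,
\begin{equation}
\alpha/2\le|q|^2\le2\alpha,\qquad \max_\nu|q_\nu|\le\delta'|q|,
\label{q}
\end{equation}
and, uniformly for bounded $z_1$ and $|u|=O(\eps)$, Eq.~\eqref{mf} reads
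\begin{align}
\dot X_1&=f(X_1)+\tfrac12g''(z_1)|u|^2e+O(\eps^{7/2}),\label{exp1}\\
\dot X_\nu&=Df(X_1)X_\nu+\big[g(z_1)q_\nu+\tfrac16g'''(z_1)(3|u|^2u_\nu-2u_\nu^3)\big]e+O(\eps^{7/2}).\label{exp2}
\end{align}
Here and below, errors in equations indexed by $\nu\geq2$ are bounded in the Euclidean norm over all $\nu$.

\emph{Step 2: slow variables.} On the domain where $|R(X_1)|<|R(X^0)|+1$ and $|X_\perp|$ is below a small constant, we use the coordinates
\begin{equation}
\varphi=\Theta(X_1),\quad r_1=R(X_1)-R(X^0)e^{-\lambda t},\quad
\theta_\nu=\nabla\Theta(X_1)\cdot X_\nu,\quad r_\nu=\nabla R(X_1)\cdot X_\nu .
\end{equation}
Consider points with $|X_\perp|=O(\eps)$ and $|r_1|=O(\eps/M)$. There
\begin{equation}
X_1=\gamma(\varphi)+O(|R(X_1)|),\qquad X_\perp=\theta\dot\gamma(\varphi)+O(|r_\perp|+\eps|R(X_1)|).
\label{inverse}
\end{equation}
Differentiating Eq.~\eqref{coords} gives $(\nabla^2\Theta)f+Df^{\mathsf T}\nabla\Theta=0$ and $(\nabla^2R)f+Df^{\mathsf T}\nabla R=-\lambda\nabla R$. These identities absorb the leading terms of Eqs.~\eqref{exp1} and \eqref{exp2}, and we obtain
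\begin{equation}
\dot\varphi=1+O(\eps^2),\qquad\dot r_1=-\lambda r_1+O(\eps^2),\qquad\dot r_\perp=-\lambda r_\perp+O(\eps^3).
\label{fast}
\end{equation}
Write $\theta^3$ for the vector with entries $\theta_\nu^3$. Using Eq.~\eqref{inverse} and $e\cdot(\nabla^2\Theta)\dot\gamma=\dot Z$ on the cycle, we find in the same way
\begin{equation}
\dot\theta=Zg\,q+\tfrac12\big(\dot Zg''\dot a^2+Zg'''\dot a^3\big)|\theta|^2\theta-\tfrac13Zg'''\dot a^3\,\theta^3+O(\mathcal E),
\qquad \mathcal E=\eps^2|r_\perp|+\eps^3e^{-\lambda t}+\eps^{7/2}.
\label{slow}
\end{equation}
The coefficients are evaluated at the point $\gamma(\varphi)$. For small $\eps$, the implied constants do not depend on $M$.

To average the coefficients, differentiate $\dot\gamma=f(\gamma)$ three times. This gives $\frac{d}{dt}(\nabla\Theta\cdot\dddot\gamma)=Z(3g''\dot a\ddot a+g'''\dot a^3)$, so $\overline{Zg'''\dot a^3}=-3c$. The average of $\frac d{dt}(Zg''\dot a^2)$ also vanishes, so $\overline{\dot Zg''\dot a^2}=c$. Each of the three terms in Eq.~\eqref{slow} is a periodic coefficient $\pi_j(\varphi)$ times a vector $Q_j(\theta)=O(\eps^3)$. Let $\Pi_j$ be a periodic primitive of $\pi_j-\overline{\pi_j}$, and set $\tilde\theta=\theta-\sum_j\Pi_j(\varphi)Q_j(\theta)$. Then $\tilde\theta=\theta+O(\eps^3)$ and
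\begin{equation}
\dot{\tilde\theta}=\kappa q-c\big(|\tilde\theta|^2\tilde\theta-\tilde\theta^3\big)+O(\mathcal E).
\label{reduced}
\end{equation}

\emph{Step 3: the restoring force.} By definition, $\kappa q=c|\theta_*|^2\theta_*$. Decompose $d=\tilde\theta-\theta_*$ as $d=-x\theta_*+d'$, with $d'$ orthogonal to $\theta_*$ and $|d'|^2=v|\theta_*|^2$. We consider $x^2+v\le2$. By Eq.~\eqref{q}, the $\ell^4$ norm of $\theta_*$ is at most $\sqrt{\delta'}|\theta_*|$. H\"older's inequality then gives
\[
d\cdot\tilde\theta^3\le\sum_\nu d_\nu'^4+C\sqrt{\delta'}|\theta_*|^4\le(v^2+C\sqrt{\delta'})|\theta_*|^4 .
\]
A direct expansion gives
\begin{equation}
d\cdot\big(|\tilde\theta|^2\tilde\theta-|\theta_*|^2\theta_*\big)=|\theta_*|^4\big[v^2+G_0(x,v)\big],\qquad
G_0=x^2(3-3x+x^2)+v(1-x)(1-2x).
\end{equation}
The function $G_0$ is positive for $0<x^2+v\le2$. If $x\notin(\frac12,1)$, both of its terms are nonnegative and they do not vanish together. If $x\in(\frac12,1)$, the first exceeds $\frac14$ and the second is at least $-v/8\ge-\frac14$.

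Now define $V_t(X)\ge0$ by $V^2=|d|^2+|r_\perp|^2+M^2r_1^2$. For small $\eps$, the set $V\le2|\theta_*|$ lies inside the domain of Step 2, and the estimates of that step apply to it. For $V\le1.4|\theta_*|$, Eqs.~\eqref{fast} and \eqref{reduced} and Young's inequality give, along the flow,
\begin{equation}
V\dot V\le-c|\theta_*|^4G_0-\tfrac\lambda2\big(V^2-|d|^2\big)+C\eps^4\big(\sqrt{\delta'}+M^2+\sqrt\eps+e^{-\lambda t}\big).
\end{equation}
Suppose also that $V\ge\delta|\theta_*|$. If $|d|\ge\delta|\theta_*|/2$, then $G_0$ is bounded below by compactness. Otherwise $V^2-|d|^2\ge\frac34\delta^2|\theta_*|^2$. In both cases the first two terms sum to at most $-k\eps^4$, with $k$ depending on $\delta$ but not on $\delta'$ or $M$. Choosing $\delta'$, $M$ and $\eps$ small, we find constants $b,C_1>0$ such that
\begin{equation}
\dot V\le-2b\eps^3+C_1\eps^3e^{-\lambda t}\qquad\text{for}\quad\delta|\theta_*|\le V\le1.4|\theta_*| .
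\label{Vdot}
\end{equation}
We decrease $b$, if necessary, so that $b\eps\le\delta|\theta_*|$.

\emph{Step 4: the wall.} Let $\zeta$ be smooth and nondecreasing, equal to the identity on $[\delta/2,1.4]$, and constant on $[0,\delta/4]$ and on $[2,\infty)$. Set
\begin{equation}
\Lambda_t=|\theta_*|\,\zeta\big(V_t/|\theta_*|\big)-\ell_t,\qquad
\ell_t=\max\{1.2|\theta_*|-b\eps^3t,\ 2\delta|\theta_*|\}+\frac{C_1\eps^3}{\lambda}(1-e^{-\lambda t}),
\end{equation}
and extend the first term by its constant value outside the domain of $V$. The function $V^2$ is the squared norm of a map whose derivatives are bounded uniformly in $p$. Hence $\Lambda$ obeys the derivative bounds of Lemma~\ref{barrier}. Equation~\eqref{Vdot} gives Eq.~\eqref{drift}.

By Eq.~\eqref{initial}, for small $k$ we have $V_0(S)\le1.1|\theta_*|$, and so $\Lambda_0\le-b\eps$, except with probability $Ce^{-k\cB}$. The lemma then gives $V_t(S)<\ell_t$ with the stated probability. Together with Eq.~\eqref{inverse}, this proves Eq.~\eqref{retrieval}. For $t\ge C\eps^{-2}$ we have $\ell_t\le3\delta|\theta_*|$, which gives Eq.~\eqref{locking} with $\delta$ replaced by a fixed multiple of $\delta$. Since $\delta$ was arbitrary, the proof is complete.
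\end{proof}

\subsection{Loss of memory with two patterns}

The hypothesis $p\ge p_0$ cannot be dropped.

\begin{theorem}\label{two}
Let $(\beta,\Omega)\in\cP$ with $\kappa\ne0$, and let $p=2$. Suppose that, as $N\to\infty$, the overlap $q$ of the two patterns keeps $\sqrt N|q|$ in a compact subset of $(0,\infty)$. Start from the configuration $\xi^1$. Then at the time $t_*=\pi/(2\omega|\kappa q|)$, which is of order $\sqrt N$,
\begin{equation}
\lim_{N\to\infty}\langle|\hat X_1|^2\rangle=0,\qquad\liminf_{N\to\infty}\langle|\hat X_2|^2\rangle\ge\min_t|\gamma(t)|^2>0 .
\end{equation}
\end{theorem}

By the central limit theorem, the condition on $q$ holds with probability as close to one as we wish. The network has then exchanged the cued pattern for the other one.

\begin{proof}
Two patterns are always regular. By Eq.~\eqref{mf}, $Y_\pm=(X_1\pm X_2)/(1\pm q)$ obey the planar system at inverse temperatures $\beta(1\pm q)$, and both start at $(1,0)$. Their limiting frequencies are $\omega_\pm=\omega(1\pm\kappa q)+O(q^2)$, by Proposition~\ref{admissible}. At time $t_*$ their angular phases differ by $\pi+o(1)$ modulo $2\pi$. Thus the mean-field solution has $X_1(t_*)=o(1)$, and $X_2(t_*)$ lies within $o(1)$ of the cycle.

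Let $V_t(X)$ be the distance from $X$ to this solution in the four phase and amplitude coordinates of $Y_\pm$. By Eq.~\eqref{coords}, $V$ does not increase along the flow. Cut it off smoothly below $\eps$ and above a small constant, as in Step 4, and subtract $\ell_t=3\eps+b\eps^3t$. Since $t_*=O(\eps^{-3})$, for every small $b$ the result satisfies the hypotheses of Lemma~\ref{barrier} on $[0,t_*]$. With Eq.~\eqref{initial}, we get $|S-X(t_*)|\le Cb+o(1)$ with probability tending to one, where $C$ does not depend on $b$. We now use Eq.~\eqref{readout}, let $N\to\infty$, and then let $b\to0$.
\end{proof}

\section{Discussion}

Equation~\eqref{reduced} contains the whole mechanism. The variable $\theta_\nu$ is a time lag between the spins on which patterns $1$ and $\nu$ agree and those on which they differ. These two groups differ in size by a fraction $q_\nu$, which detunes them and produces the force $\kappa q_\nu$. The restoring force is $-c\,\theta_\nu\sum_{\mu\ne\nu}\theta_\mu^2$, so each lag is held back only by the \emph{other} lags. With two patterns there is no other lag. With many, the displacement is spread over all of them and the balance $c|\theta|^3\simeq|\kappa q|$ sets in. By Eqs.~\eqref{readout} and \eqref{locking}, the total weight $\sum_{\nu\ge2}\langle|\hat X_\nu|^2\rangle$ of the other patterns is then of order $\alpha^{1/3}$, far above the weight $|q|^2\simeq\alpha$ of the bare crosstalk.

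Stabilisation by quenched randomness is familiar from equilibrium systems with a continuous degeneracy \cite{Wehr}. Binary patterns are also known to be fragile in classical networks of phase oscillators \cite{NLH}, where a signal-to-noise analysis nevertheless predicts a positive capacity \cite{Aonishi}. In those networks, with plain sinusoidal coupling, a pattern is an exact stationary state, so there is no counterpart of the force $\kappa q$. For the nonreciprocal networks of Ref.~\cite{Aguilera}, storage is found when the linear response to crosstalk is stable. The present LCs are exactly marginal, and the nonlinear terms decide the outcome.

The results have limits. We have proved $c>0$ only in the two regimes of Proposition~\ref{admissible}; elsewhere in $\cP$, admissibility is a condition on a single planar orbit that remains to be checked. The constants $p_0$ and $\alpha_0$ are not explicit, the cases $3\le p<p_0$ are not settled, and we do not claim that the lifetime bound is optimal. Theorem~\ref{main} protects the identity of the pattern and the shape of the orbit. It says nothing about the phase $\varphi$, which is expected to diffuse at finite $N$, as it does in classical oscillating NNs \cite{Xue}.

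\section{Conclusions}

We have shown that the LC phase of the open quantum Hopfield NN is, on an open set of temperatures and drives, an associative memory with positive storage capacity. This is not inherited from the single-pattern cycle, which is marginal and fails as a memory when just two patterns are stored. It is produced by the crosstalk of many patterns, and it comes with a characteristic $\alpha^{1/6}$ law for the secondary overlaps. Natural next steps are to find the largest load at which the cycles survive, and to see whether the same mechanism acts in the Potts version of the model \cite{Potts}.

\appendix

\section{Proof of Lemma~\ref{barrier}}\label{app:quantum}

We follow the expectation of a smoothed step function of $\Lambda(S)$, a device known from propagation bounds for bosonic systems \cite{FLS}. Put $\eta=\sqrt p/N$, so that $N\eta^2/\eps=\eps^5$. Changing the variables $s_j^a$ at one site moves $S$ by at most $C\eta$. We write $O(\cdot)$ for bounds in operator norm, $\re A=(A+A^\dagger)/2$, and $\|A\|_\col=\|\sum_jA_j^\dagger A_j\|^{1/2}$ for a family of operators indexed by sites. Regularity gives $\|J\|\le C$ and $\sum_jJ_{ij}^2\le C\alpha$. Constants may depend on $\vartheta$ unless we say otherwise.

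\subsection{Commutator estimates}

Let $F$ be one of $\Gamma_\pm$ and $g$. Then $F'$ is analytic and decays exponentially in a strip around the real axis. Hence $F(h)=F(0)+\int\hat F(\nu)(e^{i\nu h}-1)\,d\nu/(i\nu)$ with $|\hat F(\nu)|\le Ce^{-k|\nu|}$. For self-adjoint $h$, Duhamel's formula gives
\begin{equation}
\|[A,F(h)]\|\le C\|[A,h]\|,\qquad\|[A,F(h)]-F'(h)[A,h]\|\le C\|[[A,h],h]\| ,
\label{duhamel}
\end{equation}
as well as $\|QF(h)Q^{-1}\|\le C$ whenever $\|QhQ^{-1}-h\|$ is below a small constant.

\emph{Single sites.} We work in the joint eigenbasis of the $s_j^a$, in which functions of $S$ are diagonal. Let $A_j=O(1)$ act on spin $j$ and its ancilla. It has at most four nonzero entries in each row and column. Let $\phi$ be a function with $|\nabla\phi|\le B_1$ and $\|\nabla^2\phi\|\le B_2$. The entries of $[\phi,A_j]$ are those of $A_j$ times $\phi(S')-\phi(S)$, so Taylor's formula gives
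\begin{equation}
[\phi,A_j]=\sum_{a=z,y}[s_j^a,A_j]\,\frac{\bxi_j\cdot\nabla_a\phi}{N}+O(B_2\eta^2).
\label{taylor}
\end{equation}
By Eq.~\eqref{regular}, $\|[\phi,A]\|_\col\le C(B_1+\alpha B_2)/\sqrt N$. The same bound holds for $\|[\phi,h]\|_\col$, since $\|J\|\le C$. The Cauchy--Schwarz inequality gives $\|[\phi,h_i]\|\le C\eta(B_1+\alpha B_2)$.

Define $b_i^a=\bxi_i\cdot\nabla_a\Lambda/N$. These functions have $B_1=C\eta/\eps$ and $B_2=C\eta/\eps^2$. Therefore
\begin{equation}
\|b^a\|_\col\le C_\star B/\sqrt N,\qquad[b_i^a,A_i],\ [b_i^a,h_i],\ [[\Lambda,A_i],h_i]=O(\eps^5/N).
\label{b}
\end{equation}
For the last bound we used Eq.~\eqref{taylor} and the fact that $h_i$ does not act on site $i$.

For complex $u$ with $|u|\eta\le1$, the entries of $e^{u\Lambda}A_je^{-u\Lambda}-A_j$ are those of $A_j$ times $e^{u(\Lambda(S')-\Lambda(S))}-1$. In the same way, we obtain
\begin{equation}
\|e^{u\Lambda}Ae^{-u\Lambda}-A\|_\col\le C|u|/\sqrt N,\qquad\|e^{u\Lambda}h_ie^{-u\Lambda}-h_i\|\le C|u|\eta .
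\label{conj}
\end{equation}
If $L$ is any of the $L_{i\pm}$ or $\sigma_i^x$, then $e^{u\Lambda}Le^{-u\Lambda}$ is thus bounded on a disc $|u|\le k/\eta$. By Cauchy's estimate, its $n$th Taylor coefficient is at most $C(\eta/k)^n$.

\emph{The double commutator.} We claim that
\begin{equation}
[h_i,[h_i,\Lambda]]=O(\eps^5/N).
\label{double}
\end{equation}
Conjugation by $\sigma_j^z$ reverses $s_j^y$, and so shifts $S$ by a vector $\delta_j$ with $y$ component $-2s_j^y\bxi_j/N$. Let
\[
W_{jl}=\Lambda(S+\delta_j+\delta_l)-\Lambda(S+\delta_j)-\Lambda(S+\delta_l)+\Lambda(S).
\]
For $j\ne l$ we have $[\sigma_j^z,[\sigma_l^z,\Lambda]]=-\sigma_j^zW_{jl}\sigma_l^z$. For $j=l$ the two sides differ by $2\Lambda(S)-2\Lambda(S+\delta_j)+O(\eta^2/\eps)$. Summed with weights $J_{ij}^2$, these differences are at most $C(\sum_jJ_{ij}^4)^{1/2}/\sqrt N+C\alpha\eta^2/\eps\le C\eta^2$.

It remains to bound the $N\times N$ matrix $W$ in each configuration. By Taylor's formula,
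\[
W_{jl}=\nabla^2\Lambda(\delta_j,\delta_l)+\tfrac12\nabla^3\Lambda(\delta_j,\delta_j,\delta_l)+\tfrac12\nabla^3\Lambda(\delta_j,\delta_l,\delta_l)+O(\eta^4/\eps^3).
\]
For every vector $U$ we have $\sum_l(U\cdot\delta_l)^2\le C|U|^2/N$. So the first matrix has norm at most $C/(N\eps)$, and the next two have Frobenius norm at most $C\eta^2/\eps^2$. The remainder has norm at most $CN\eta^4/\eps^3$. Hence $\|W\|\le C/(N\eps)$. For unit vectors $\Psi$ and $\Psi'$, it follows that
\[
\Big|\sum_{j,l}\langle J_{ij}\sigma_j^z\Psi'|W_{jl}|J_{il}\sigma_l^z\Psi\rangle\Big|\le\frac{C}{N\eps}\sum_jJ_{ij}^2\le\frac{C\eps^5}N ,
\]
which proves Eq.~\eqref{double}.

\emph{Jump operators.} Expand $[\Lambda,L_{i\pm}]=[\Lambda,\Gamma_\pm]\sigma_i^\pm+\Gamma_\pm[\Lambda,\sigma_i^\pm]$, where $\Gamma_\pm=\Gamma_\pm(h_i)$. The Jacobi identity gives $[[\Lambda,h_i],\sigma_i^\pm]=[[\Lambda,\sigma_i^\pm],h_i]$. With Eqs.~\eqref{duhamel}--\eqref{b} and \eqref{double}, we find
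\begin{equation}
[\Lambda,L_{i\pm}]=\Gamma_\pm'\sigma_i^\pm[\Lambda,h_i]+\Gamma_\pm\sum_a[s_i^a,\sigma_i^\pm]b_i^a+O(\eps^5/N),
\qquad\|[\Lambda,L_\pm]\|_\col\le C/\sqrt N .
\label{jumpcol}
\end{equation}

\subsection{The drift of $\Lambda$}

On self-adjoint operators the Heisenberg generator is $\mathcal L^*A=i[H,A]+\sum_{i,\pm}\re L_{i\pm}^\dagger[A,L_{i\pm}]$. It acts on the spins only. We have
\[
\re L_{i\pm}^\dagger[\Lambda,L_{i\pm}]=\tfrac12\sigma_i^\mp[\Gamma_\pm,[\Lambda,\Gamma_\pm]]\sigma_i^\pm+\re\,\Gamma_\pm^2\sigma_i^\mp[\Lambda,\sigma_i^\pm].
\]
The first term is $O(\eps^5/N)$, by Eq.~\eqref{double} and two uses of Eq.~\eqref{duhamel}. In the second term, and in the Hamiltonian term, we use Eq.~\eqref{taylor}. The Pauli algebra gives
\[
\sum_\pm\Gamma_\pm^2\sigma_i^\mp[\sigma_i^z,\sigma_i^\pm]=g(h_i)-\sigma_i^z,\qquad
\sum_\pm\Gamma_\pm^2\sigma_i^\mp[\sigma_i^y,\sigma_i^\pm]=-\tfrac12\sigma_i^y-\tfrac i2g(h_i)\sigma_i^x .
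\]
The last, anti-Hermitian term contributes only through its commutator with $b_i^y$, which is $O(\eps^5/N)$. Hence
\[
\mathcal L^*\Lambda=\re\sum_i\Big[\tau_i^z\big(2\Omega\sigma_i^y-\sigma_i^z+g(h_i)\big)b_i^z-\tau_i^y\big(2\Omega\sigma_i^z+\tfrac12\sigma_i^y\big)b_i^y\Big]+O(\eps^5).
\]
Let $S^z$ be the $z$ part of $S$. Subtracting the function $\cF\cdot\nabla\Lambda$, evaluated at $S$, we obtain
\begin{align}
\mathcal L^*\Lambda-\cF\cdot\nabla\Lambda={}&\re\sum_i\Big[2\Omega(\tau_i^z-\tau_i^y)(\sigma_i^yb_i^z+\sigma_i^zb_i^y)+(\tau_i^z-1)g(h_i)b_i^z\Big]\nonumber\\
&+\re\sum_i\big[g(h_i)-g(\bxi_i\cdot S^z)\big]b_i^z+O(\eps^5).
\label{diff}
\end{align}

Fix $K=k_1\cB/\eps=k_1\min\{N\eps^3,N^{1/4}\eps^{-3}\}$, with $k_1\le1$ small, and put $w=1/\cosh K\Lambda$. Then
\begin{equation}
K\eta\le k_1,\qquad K/N\le k_1\eps^3,\qquad NK^2\eta^3\le k_1\eps^3 .
\label{K}
\end{equation}
For any operator $A$,
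\begin{equation}
wAw^{-1}-A=\tfrac12\sum_\pm we^{\pm K\Lambda}\big(e^{\mp K\Lambda}Ae^{\pm K\Lambda}-A\big),\qquad\|we^{\pm K\Lambda}\|\le2 .
\label{wconj}
\end{equation}

We now bound Eq.~\eqref{diff} on the unit vector $\Phi$ proportional to $w(\psi\otimes\chi^{\otimes N})$, where $\psi$ is any state of the spins. Let $n_i$ project ancilla $i$ onto the state $\chi^\perp$ orthogonal to $\chi$. Then $wn_iw^{-1}\Phi=0$, and Eqs.~\eqref{conj} and \eqref{wconj} give
\begin{equation}
\sum_i\|n_i\Phi\|^2\le CK^2/N .
\label{number}
\end{equation}

Each term in the first line of Eq.~\eqref{diff} has the form $A\,\upsilon\,b_i^a$. Here $A$ is $\sigma_i^y$, $\sigma_i^z$ or $g(h_i)$, and $\upsilon$ acts on ancilla $i$ with $\langle\chi|\upsilon|\chi\rangle=0$. Thus $\upsilon=n_i\upsilon(1-n_i)+\upsilon n_i$. In the second part we commute $b_i^a$ to the left, at a cost $O(\eps^5/N)$. The expectation of the term is then at most $C\|n_i\Phi\|\|b_i^a\Phi\|+C\eps^5/N$ in modulus. By Eqs.~\eqref{b} and \eqref{number}, the first line contributes at most $C(K/N+\eps^5)$.

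For the second line, write $h_i=\bxi_i\cdot\hat{\mathbf z}-\alpha\sigma_i^z$, where $\hat{\mathbf z}$ is the $z$ part of $\hat X$. These operators commute with $S^z$, and $g$ is $\beta$-Lipschitz. By the Cauchy--Schwarz inequality, the second line contributes at most $C_0(\|(\hat{\mathbf z}-S^z)\Phi\|+\alpha)$, where $C_0$ does \emph{not} depend on $\vartheta$. Now
\[
\hat{\mathbf z}-S^z=\frac1N\sum_j\bxi_j\sigma_j^z(1-\tau_j^z),\qquad 1-\tau_j^z=(1-\tau_j^z)n_j+\tan\vartheta\;\mathsf a_j^\dagger ,
\]
where $\mathsf a^\dagger=|\chi^\perp\rangle\langle\chi|$ with a suitable phase. By Eqs.~\eqref{regular} and \eqref{number}, the part containing $n_j$ has norm at most $CK/N$ on $\Phi$. The operators $\mathsf c_\mu=N^{-1}\sum_j\xi_j^\mu\sigma_j^z\mathsf a_j$ satisfy $[\mathsf c_\mu,\mathsf c_\mu^\dagger]\le1/N$. Therefore
\[
\sum_\mu\|\mathsf c_\mu^\dagger\Phi\|^2\le\alpha+\sum_\mu\|\mathsf c_\mu\Phi\|^2\le\alpha+CK^2/N^2 .
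\]
Altogether,
\begin{equation}
\langle\Phi|\mathcal L^*\Lambda-\cF\cdot\nabla\Lambda|\Phi\rangle\le C_0\eps^3\tan\vartheta+C(k_1\eps^3+\eps^5).
\label{meanerror}
\end{equation}

\subsection{The smoothed step}

Let $T=\tanh K\Lambda$ and $\mathcal S(A)=\frac12(e^{K\Lambda}Ae^{-K\Lambda}-e^{-K\Lambda}Ae^{K\Lambda})$. The identity $\tanh x-\tanh x'=\sinh(x-x')/(\cosh x\cosh x')$ gives $[T,A]=w\,\mathcal S(A)\,w$. Hence
\[
\mathcal L^*T=w\Big[-i\Omega\sum_i\mathcal S(\sigma_i^x)+\sum_{i,\pm}\re\,(wL_{i\pm}w^{-1})^\dagger\mathcal S(L_{i\pm})\Big]w .
\]
By the Cauchy estimate, $\mathcal S(L)=K[\Lambda,L]+O(K^3\eta^3)$ and $e^{\pm K\Lambda}Le^{\mp K\Lambda}-L=\pm K[\Lambda,L]+O(K^2\eta^2)$. By Eqs.~\eqref{jumpcol} and \eqref{wconj}, the families $\mathcal S(L_{i\pm})$ and $wL_{i\pm}w^{-1}-L_{i\pm}$ both have column norm at most $C(K/\sqrt N+\sqrt NK^2\eta^2)$. It follows that
\[
\mathcal L^*T=Kw\big[\mathcal L^*\Lambda+O(K/N+NK^2\eta^3)\big]w .
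\]
We choose first $\vartheta$, then $k_1$, and then $\eps$ so small that the errors here and in Eq.~\eqref{meanerror} total at most $b\eps^3$. This is possible by Eq.~\eqref{K}. Decomposing $\rho(t)$ into pure states, we obtain
\[
\frac d{dt}\langle T\rangle\le K\big\langle w^2\,(\partial_t\Lambda+\cF\cdot\nabla\Lambda+b\eps^3)\big\rangle .
\]
The right side is the average of a function of $S$. Where $|\Lambda|\le b\eps$, the bracket is nonpositive. Elsewhere it is bounded and $w^2\le4e^{-2bk_1\cB}$. Since $K\le N\le\cB^4$, we get $d\langle T\rangle/dt\le Ce^{-k\cB}$. Finally,
\[
P_t(\Lambda_t\ge0)\le\langle1+T\rangle_t,\qquad\langle1+T\rangle_0\le2P_0(\Lambda_0>-b\eps)+2e^{-2bk_1\cB},
\]
and the lemma follows. \qed

\section{The planar cycle}\label{app:cycle}

With $x=z$, $v=2\Omega y+z/2$ and $\omega_0^2=4\Omega^2-1/4$, the planar system takes the Li\'enard form
\[
\dot x=v-F(x),\qquad\dot v=-G(x),\qquad F=\tfrac32x-g(x),\qquad G=\omega_0^2x+F/2 .
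\]
In $\cP$, both $F$ and $G$ are odd, $xG>0$ for $x\ne0$, and $F'(0)<0$. Moreover $F$ has one positive zero, beyond which it increases to infinity. These are the hypotheses of Li\'enard's theorem \cite{Perko}. The origin repels and all forward orbits are bounded, so the cycle attracts every other point.

\emph{Hyperbolicity.} Let $D=\beta x-g$, $u=xD'-D$ and $U=\int_0^xu=xD-2\int_0^xD$. A direct computation shows that $W=v\dot x-x\dot v-U/2$ satisfies
\[
\dot W=-F'W+uG-F'U/2 .
\]
For $x>0$ the function $D$ is increasing and convex, $u$ and $U$ are positive, $2G>D$ and $F'<D'$. Hence
\[
2uG-F'U>uD-D'U=2D'\int_0^xD-D^2\ge0 .
\]
The left side is even in $x$, so $W\exp\int_0^tF'$ increases strictly along the cycle. Start at a point with $x=0$, where $W=v^2>0$. After one period $W$ returns to its initial value, and so $\oint F'dt>0$. The nontrivial multiplier $\exp(-\oint F'dt)$ is therefore less than one. In particular, the cycle and $\omega$ are analytic in $(\beta,\Omega)\in\cP$.

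\emph{Proof of Proposition~\ref{admissible}(ii).} Put $x=A\sin\phi$, $v=\omega_0A\cos\phi$ and $\psi=\phi+(\ln A)/2\omega_0$. Then
\[
\dot A=-F\Big(\sin\phi+\frac{\cos\phi}{2\omega_0}\Big),\qquad
\dot\psi=\omega_0-\frac{4\Omega^2}{\omega_0^2}\,\frac{F\cos\phi}A,\qquad
\partial_z\psi=\frac{4\Omega^2}{\omega_0^2}\,\frac{\cos\phi}A .
\]
In the time $\omega_0t$, this is a harmonic oscillator with a perturbation of small size $\varepsilon$ in both regimes. For large $\Omega$ we take $\varepsilon=1/\omega_0$. Near $\beta=3/2$ we take $\varepsilon=\beta-3/2$ and measure $A$ in units of $\sqrt\varepsilon$.

We apply first-order averaging \cite{SVM}. The averaged amplitude equation is $\dot A=-\overline{F(A\sin\phi)\sin\phi}$. Since $g(x)/x$ decreases for $x>0$, it has one positive zero $A_*$, which is simple and attracting. The average of $F(A\sin\phi)\cos\phi$ vanishes for \emph{every} $A$. So, after a near-identity change of variables, $\dot\psi/\omega_0=1+O(\varepsilon^2)$, with the error controlled in $C^1$. Amplitude perturbations decay at a rate of order $\varepsilon$, and therefore shift the asymptotic phase only by $O(\varepsilon)$. Thus $\omega/\omega_0\to1$ and, on the cycle,
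\[
Z=\frac{4\Omega^2}{\omega_0^3A_*}[\cos\phi+O(\varepsilon)],\qquad
\dot a=\omega_0A_*[\cos\phi+O(\varepsilon)],\qquad
\ddot a=-\omega_0^2A_*[\sin\phi+O(\varepsilon)].
\]
Inserting these into Eq.~\eqref{kc} gives
\[
c=-4\Omega^2\;\overline{xg''(x)\cos^2\phi}\;[1+O(\varepsilon)],\qquad x=A_*\sin\phi .
\]
This is positive, because $xg''(x)<0$ for $x\neq0$. Near $\beta=3/2$ it reduces to $c\simeq4\Omega^2(\beta-3/2)$.

\emph{Proof of Proposition~\ref{admissible}(i).} Replacing $g$ by $(1+s)g$ in the planar system changes the phase velocity to $1+sZg$, to first order in $s$. Hence $\kappa=\partial_s\ln\omega$ at $s=0$. After rescaling $Y$ by $1+s$, this replacement is the same as $\beta\to(1+s)\beta$. So $\kappa=\beta\partial_\beta\ln\omega$.

Next we use Groszkowski's harmonic balance \cite{Gros}. The Fourier coefficients of $a$ and $g(a)$ satisfy $g_n=[in\omega+1+4\Omega^2/(in\omega+\frac12)]a_n$. Since $\overline{g(a)\dot a}=0$,
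\[
\sum_nn^2|a_n|^2\Big(1-\frac{4\Omega^2}{n^2\omega^2+1/4}\Big)=0 .
\]
If $\omega\ge\omega_0$, this forces $a_n=g_n=0$ for $|n|\ge2$. That is impossible, because $\tanh$ of a nonconstant sinusoid is not a sinusoid. Hence $\omega<\omega_0$ in $\cP$, while $\omega\to\omega_0$ as $\beta\to3/2$. The analytic function $\beta\mapsto\omega$ is thus not constant, and the zeros of its derivative are isolated. \qed

\section{Estimates on the patterns and the initial state}\label{app:patterns}

We use standard concentration inequalities and net bounds \cite{Vershynin}.

\emph{Regularity.} For $p\le N$, the bound $\|\Xi\|\le C_\star\sqrt N$ fails with probability at most $2e^{-N}$. For fixed $i$, the variables $(NJ_{ij})^4/p^2$, $j\ne i$, are independent, have mean at most $3$, and have bounded moments of every order. By Markov's inequality for the fourth central moment, their sum exceeds $4N$ with probability at most $C/N^2$. A union bound over $i$ gives Eq.~\eqref{regular}.

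\emph{Equation~\eqref{q}.} The $\sqrt Nq_\nu$ are independent sub-Gaussian variables with unit variance. For large $p$, the two bounds fail with total probability at most $2e^{-kp}+2pe^{-\delta'^2p/4}$, by the inequalities of Bernstein and Hoeffding.

\emph{Equations~\eqref{exp1} and \eqref{exp2}.} Since $g$ is odd, we may multiply each $\bxi_i$ by $\xi_i^1$ in Eq.~\eqref{mf}, and so assume $\bxi_i=(1,\pmb\zeta_i)$. The sum in Eq.~\eqref{mf} then equals $g(z_1)(1,q)+I(z_1,u)$, where
\[
I(z_1,u)=\frac1N\sum_i\bxi_i\big[g(z_1+\pmb\zeta_i\cdot u)-g(z_1)\big].
\]
Let $|u|\le\eps^{3/4}$, and let $\mathbf n$ be a unit vector. The summands of $\mathbf n\cdot I$ are independent and sub-exponential, with norm at most $C\eps^{3/4}$. By Bernstein's inequality, $|\mathbf n\cdot(I-\mathbb EI)|>\eps^{7/2}$ has probability at most $2\exp(-kN\eps^{11/2})=2\exp(-kp\eps^{-1/2})$. Take a $\frac12$-net of directions $\mathbf n$ and an $\eps^4$-net of points $(z_1,u)$, with $z_1$ in a fixed bounded interval. The number of pairs is at most $(C/\eps^4)^p$, so for small $\eps$ the union bound costs at most $e^{-p}$. For regular patterns, $I$ and $\mathbb EI$ are Lipschitz with a constant independent of $p$. Hence $|I-\mathbb EI|\le C\eps^{7/2}$ uniformly.

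We expand $\mathbb EI$ in $u$, using $\mathbb E\,\zeta_\nu(\pmb\zeta\cdot u)^3=3|u|^2u_\nu-2u_\nu^3$ and the vanishing of odd moments. The remainder has norm $O(|u|^4)$, because $\mathbb E\,|\mathbf n\cdot\bxi|\,|\pmb\zeta\cdot u|^4\le C|u|^4$ by Khintchine's inequality. This gives Eqs.~\eqref{exp1} and \eqref{exp2}. The events that refer to pattern $1$ fail with probability at most $Ce^{-kp}$, so a union bound covers all $p$ patterns.

\emph{Equation~\eqref{initial}.} In a product state the outcomes at different sites are independent and bounded. For regular patterns, Hoeffding's inequality shows that each unit projection of $S-\langle\hat X\rangle$ is sub-Gaussian with variance parameter $C/N$. A $\frac12$-net bounds the probability in Eq.~\eqref{initial} by $5^{2p}e^{-kN\eps^4}$. Since $N\eps^4=p\eps^{-2}\ge\cB$, the claim follows for small $\eps$.

\end{document}
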